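\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
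\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bH}{\mathbf H}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}

\title[Tate--Shafarevich groups in the modular tower]{The growth of Tate--Shafarevich groups of non-ordinary modular abelian varieties in the tower $X_1(Np^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
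Let $p$ be a prime and $N$ an integer prime to $p$. Consider the newforms of weight two and level $Np^n$ whose character is primitive at $p$ and whose slope is at most a fixed multiple of $p^{-n}$. These are the weight two members of Coleman families near the boundary of weight space. Over an arbitrary number field, we describe the Selmer groups of the associated abelian varieties for large $n$, and we deduce that their Tate--Shafarevich groups, modulo divisible subgroups, satisfy Iwasawa's formula $\mu p^n+\lambda n+\nu$. There is no hypothesis on $p$, on $N$ or on the residual representations. The ordinary filtration is replaced by a compatible system of local points given by the Tate curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and $N\ge1$ an integer prime to $p$. Put $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$, and write $M_n=N\bp p^n$. A newform $f$ of weight two and level $M_n$ determines an abelian variety $A_f$, which is an isogeny factor of $J_1(M_n)$. Let $\fp$ be a prime above $p$ of the Hecke field of $f$, and let $F$ be a number field. We ask how $\Sha(A_f/F)[\fp^\infty]$ behaves when $f$ moves in a $p$-adic family and $n\to\infty$.

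The model for an answer is the case of a fixed abelian variety over the layers of a $\Zp$-extension. Write $p^{e_n}$ for the order of the $p$-primary Tate--Shafarevich group over the $n$-th layer, assumed finite. At an ordinary prime, if the Selmer group is cotorsion, Mazur's control theorem \cite{Maz72} gives
\begin{equation}\label{eq:iwasawa}
e_n=\mu p^n+\lambda n+\nu\qquad(n\gg0).
\end{equation}
For elliptic curves over $\QQ$ at a supersingular prime, Kurihara \cite{Kur02} and Kobayashi \cite{Kob03} found that the formula has an additional term and depends on the parity of $n$.

In the modular tower, the ordinary case has been studied extensively. Hida \cite{Hid15,Hid} proved control theorems for the ordinary parts of the Mordell--Weil groups of the Jacobians and examined the variation of the Tate--Shafarevich groups of their factors. The structure of the resulting Iwasawa modules is studied in \cite{Lee}. See \cite{Vig,DLVZ} for further results on Tate--Shafarevich groups in Hida families.

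Much less is known in positive slope, where the local Galois representation has no ordinary filtration. Pottharst \cite{Pot13} interpolated Selmer groups along Coleman families by means of triangulations. Since $p$ is invertible in his coefficient rings, this controls coranks but not the orders of finite groups. Pati, Ponsinet and Vigni \cite{PPV} obtained results on ranks and on the finiteness of Tate--Shafarevich groups in Coleman families, for fixed level and varying weight. When the level grows instead, the weight characters approach the boundary of weight space. The shape of the eigencurve in that region is described in \cite{BK05,LWX17,DY}: along each boundary component, the slope of a weight two form of level $M_n$ is a constant multiple of $p^{-n}$. The eigencurve extends to the boundary \cite{AIP18,JN19}, and for odd $p$ so do triangulations, by work of Bellovin \cite{Bel}; see also \cite{Jai}. To our knowledge, no growth formula for Tate--Shafarevich groups has been proved in this setting. The purpose of this article is to prove one.

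\subsection{Statement of the main theorems}
Fix embeddings of $\overline\QQ$ into $\CC$ and $\Qpbar$. Let $v$ be the valuation on $\Qpbar$ with $v(p)=1$, and put $\phi(p^n)=p^n-p^{n-1}$. We use the model of $X_1(M)$ over $\QQ$ in which the cusp $\infty$ is rational. It classifies generalized elliptic curves with an embedding of $\mu_M$; see \cite[\S9.3]{DI95}. Hecke operators act covariantly on $J_1(M)$.

Let $f$ be a newform of weight two and level $M$, with Hecke field $K_f$ and ring of integers $\ZZ_f\subset K_f$. Let $\fp$ be the prime of $K_f$ given by our embedding, $E_f$ the completion at $\fp$, and $\cO_f$ its valuation ring. If $A_f'$ is the optimal quotient of $J_1(M)$ attached to $f$, we let $A_f$ be the isogenous abelian variety with $H_1(A_f,\ZZ)=\ZZ_f\cdot H_1(A_f',\ZZ)$. Write $\Sel(f/F)$ for the $\fp^\infty$-Selmer group of $A_f$ over $F$, and $\Sha(f/F)$ for its quotient by its maximal divisible subgroup. The group $\Sha(f/F)$ is finite, and it equals $\Sha(A_f/F)[\fp^\infty]$ whenever the latter is finite.

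Fix an integer $h\ge0$ and a $\Zp^\times$-valued character $\eta$ of the torsion subgroup of $\Zp^\times$. For $n\ge1$, let $\cF_n$ be the set of newforms $f$ of weight two and level $M_n$ such that
\begin{itemize}
\item the $p$-part $\chi_f$ of the character of $f$ has conductor $\bp p^n$ and extends $\eta$;
\item $v(a_p(f))\le h/\phi(p^n)$.
\end{itemize}
The ordinary case is $h=0$. Our main result is as follows.

\begin{thmx}\label{thmA}
There are a finite set $\fB$ and, for $n\gg0$, a bijection
\[
\fB\times\{\text{primitive $p^n$-th roots of unity}\}\longrightarrow\cF_n,\qquad(\ba,\zeta)\mapsto f_{\ba,\zeta},
\]
with $\chi_{f_{\ba,\zeta}}(1+\bp)=\zeta$, such that the following holds for every number field $F$.
\begin{enumerate}[label=(\roman*)]
\item For each $\ba\in\fB$, there are integers $r,s\ge0$ and rational numbers $\mu_i,\lambda_i$ such that, for $n\gg0$ and every $f=f_{\ba,\zeta}\in\cF_n$,
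\[
\Sel(f/F)\simeq(E_f/\cO_f)^{r}\oplus\bigoplus_{i=1}^s\cO_f/(\delta_i),\qquad v(\delta_i)=\mu_i+\frac{\lambda_i}{\phi(p^n)}.
\]
\item Let $p^{e_n}=\prod_f|\Sha(f/F)|$, where $f$ runs over $\cF_1\cup\dots\cup\cF_n$ up to conjugacy over $\Qp$. There are integers $\mu\ge0$, $\lambda$ and $\nu$ such that
\[
e_n=\mu p^n+\lambda n+\nu\qquad(n\gg0).
\]
\end{enumerate}
\end{thmx}

Thus the formula has the ordinary shape \eqref{eq:iwasawa} in every slope, with no dependence on the parity of $n$. Over abelian fields we can say more. Let $\Omega_f$ be the integral of $\omega_f=2\pi if(\tau)d\tau$ over an element of $H_1(A_f,\ZZ)^+$ that generates this module locally at $\fp$.

\begin{thmx}\label{thmB}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\psi$ be a primitive Dirichlet character. For $n\gg0$ and every $f\in\cF_n$, we have $L(f,\psi,1)\ne0$. Consequently, if $F/\QQ$ is abelian and $n\gg0$, the groups $A_f(F)$ and $\Sha(A_f/F)[\fp^\infty]$ are finite for every $f\in\cF_n$, and $r=0$ in Theorem~\ref{thmA}.
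\item For each $\ba\in\fB$, there are $\mu^{\rm an},\lambda^{\rm an}\in\QQ$ such that, for $n\gg0$ and every $f=f_{\ba,\zeta}\in\cF_n$,
\[
v\left(L(f,1)/\Omega_f\right)=\mu^{\rm an}+\lambda^{\rm an}/\phi(p^n).
\]
\end{enumerate}
\end{thmx}

\begin{remark}
Describing a non-ordinary local condition by a compatible system of local points is the method of \cite[\S8]{Kob03}. The size of a module is read off from the value of a power series at $\zeta-1$ in \cite[\S10]{Kob03}, and from the value of a $2\times2$ determinant in \cite[\S3]{IL}. Lemma~\ref{lem:smith} is the form of this technique that we need. The new point here is that the Tate curve provides a system of points along the modular tower, and that this system interpolates the local conditions at $p$ integrally, over any $p$-adic field. That these points generate comes from the formal immersion at $\infty$, as in \cite{Maz78}. We make no use of $(\varphi,\Gamma)$-modules.
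\end{remark}

\subsection{Organization}
Section~\ref{sec:boundary} sets up linear algebra over a valuation ring of rank two, which takes the place of the Iwasawa algebra. In Section~\ref{sec:symbols} we construct the families. Their existence is essentially known from the works on the boundary cited above, but we need a precise statement valid for all $p$ and $N$, so we include a direct proof. Section~\ref{sec:local} interpolates the Tate modules and the local conditions. The two theorems are proved in Section~\ref{sec:proofs}.

\subsection{Outlook}
The lower bound on $n$ in our theorems depends on $h$. In particular, we do not obtain a formula for the whole Jacobian $J_1(M_n)$, which would require all slopes at once as well as the forms with $a_p=0$.

We do not compare the algebraic invariants of Theorem~\ref{thmA} with the analytic invariants of Theorem~\ref{thmB}. Such a comparison, with the appropriate local factors, would be a main conjecture at the boundary of weight space. It would also be interesting to treat the twisted towers of \cite{Hid} and forms of higher weight.

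\section{Valuations near the boundary}\label{sec:boundary}

\subsection{The boundary field}
For $r\ge1$, put
\[
R_r=\Big\{\sum_{i\in\ZZ}a_iX^i:\ a_i\in\Zp,\ r\,v(a_i)+i\ge0\text{ for all }i\Big\}.
\]
This is the image of $\Zp[[X,Y]]$ in the $p$-adic completion of $\Zp[[X]][1/X]$ under $Y\mapsto p/X^r$. It is therefore a complete noetherian local domain with residue field $\mathbb F_p$, and a series is a unit exactly when $a_0$ is. The inclusions $R_r\subset R_{r+1}$ are local. If $t\in\Qpbar$ and $0<v(t)<1/r$, then $X\mapsto t$ defines a local homomorphism from $R_r$ to the valuation ring of $\Qp(t)$. Set
\[
\cV=\bigcup_{r\ge1}R_r,\qquad\cK=\cV[1/p].
\]

\begin{lemma}
The ring $\cK$ is a field. It has a henselian valuation $w$, with values in the lexicographically ordered group $\ZZ^2$, whose valuation ring is $\cV$ and which satisfies $w(p)=(1,0)$ and $w(X)=(0,1)$.
\end{lemma}
\begin{proof}
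Let $0\ne g=\sum a_iX^i\in R_r$. Let $\mu=\min_iv(a_i)$, and let $\lambda$ be the least index where the minimum is attained. Write $p^{-\mu}X^{-\lambda}g=\sum b_iX^i$. Then $b_i\in\Zp$, $b_0$ is a unit, and for $i<0$ we have
\[
v(b_i)\ge\max\left(1,-(i+\lambda)/r-\mu\right).
\]
So this series is a unit of $R_{r'}$ for large $r'$. Moreover, $p^\mu X^\lambda\in\cV$ if and only if $(\mu,\lambda)\ge(0,0)$. Hence $\cK$ is a field and $w(g)=(\mu,\lambda)$ defines a valuation with ring $\cV$. Hensel's lemma holds in $\cV$ because it holds in every $R_r$.
\end{proof}

Let $\cL/\cK$ be a finite extension. Then $w$ extends uniquely to a valuation $w:\cL^\times\to[\cL:\cK]^{-1}\ZZ^2$, whose ring $\cV_\cL$ is the integral closure of $\cV$.

\begin{definition}
A \textbf{model} is a subring of $\cV_\cL$ that contains some $R_r$ and is finite over it.
\end{definition}

A model is a complete noetherian local domain with finite residue field. It can be enlarged so as to contain any given $R_r$ and any given finite subset of $\cV_\cL$. In particular, $\cL$ is the filtered union of the rings $B[1/p]$, where $B$ runs over the models.

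\subsection{Specialization}
Write $\cL=\cK(\theta)$, where $\theta\in\cV_\cL$ has minimal polynomial $P$ with coefficients in $R_{r_0}$. A \textbf{point} of $\cL$ is a pair $x=(t,\theta(x))$, where $t\in\Qpbar$ satisfies $0<v(t)<1/r_0$ and $\theta(x)$ is a root of the polynomial obtained from $P$ by putting $X=t$. We say that $x$ lies above $t$. A statement holds \textbf{near the boundary} if it holds at all points for which $v(t)$ is sufficiently small. Given $x$, we let $E$ denote a sufficiently large finite extension of $\Qp$, and $\cO$ its valuation ring.

Let $B$ be a model. It is contained in $R_r[1/p][\theta]$ for some $r$. Near the boundary we therefore have a ring homomorphism $B[1/p]\to E$, written $g\mapsto g(x)$. By integrality, it restricts to a local homomorphism $B\to\cO$.

\begin{lemma}\label{lem:spec}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $g\in\cL^\times$ and $w(g)=(\mu,\lambda)$, then $v(g(x))=\mu+\lambda v(t)$ near the boundary. In particular, an element of $\cL$ that vanishes at points with $v(t)$ arbitrarily small is zero.
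\item Let $B$ be a model and $\cR$ a possibly infinite set of row vectors in $B[1/p]^k$. Near the boundary, a basis of the kernel of $\cR$ in $\cL^k$ specializes to a basis of the kernel of $\cR(x)$ in $E^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=[\cL:\cK]$, the element $g^dp^{-d\mu}X^{-d\lambda}$ is a unit of $\cV_\cL$, and hence of some model. This gives (i). In (ii), suppose that the kernel has dimension $k'$. The specialized basis is killed by $\cR(x)$. Applying (i) to a non-zero maximal minor of the basis and to one of $\cR$, we see that the specialized basis is linearly independent and that $\cR(x)$ has rank at least $k-k'$.
\end{proof}

\begin{lemma}\label{lem:smith}
Let $\cK\subset\cL'\subset\cL$, and let $C$ be an $l\times k$ matrix over $\cV_{\cL'}$ of rank $s$. There are non-zero $d_1,\dots,d_s\in\cV_{\cL'}$ and a matrix $C^\perp$ over $\cV_{\cL'}$ such that, near the boundary:
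\begin{enumerate}[label=(\roman*)]
\item the kernel of $C(x)$ on $(E/\cO)^k$ is isomorphic to $(E/\cO)^{k-s}\oplus\bigoplus_i\cO/(d_i(x))$;
\item the image of $C(x)E^k$ in $(E/\cO)^l$ is the kernel of $C^\perp(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the valuation ring $\cV_{\cL'}$, row and column operations give $C=GDG'$, where $G$ and $G'$ are invertible and $D$ is diagonal with entries $d_1,\dots,d_s,0,\dots,0$. Near the boundary, $G(x)$ and $G'(x)$ are invertible over $\cO$ and the $d_i(x)$ are non-zero. This proves (i). For (ii), let $C^\perp$ consist of the last $l-s$ rows of $G^{-1}$.
\end{proof}

\section{Families of modular symbols}\label{sec:symbols}

We use a variant of the overconvergent modular symbols of Stevens \cite{PS11}. Our symbols take values in H\"older continuous functions. As for transfer operators \cite{Bal00}, the operator $U_p$ on such a space is the sum of a finite rank operator and a small one. This takes the place of the estimates in \cite{LWX17,JN19,DY}.

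\subsection{Definition and basic properties}
Put $c=h+2$. Let $\kappa:\Zp^\times\to\Zp[[X]]^\times$ be the continuous character that extends $\eta$ and sends $1+\bp$ to $1+X$. Since $p\in X^cR_c$, the term $\binom{p^i}{b}X^b$ lies in $X^{c(i-v(b))+b}R_c$ for $1\le b\le p^i$. As $b-c\,v(b)$ is bounded below, we may fix $j_0\ge2$ such that
\begin{equation}\label{eq:kappa}
\kappa(u)\equiv1\bmod X^{c(j+1-j_0)}R_c\qquad\text{for }j\ge j_0,\ u\in1+p^j\Zp.
\end{equation}

A \textbf{coefficient ring} is a complete noetherian local domain $B$ of characteristic zero with finite residue field, together with a local homomorphism $R_r\to B$ for some $r\ge c$. We write $t$ for the image of $X$. It divides $p$, so it is a unit of $B[1/p]$. The examples we need are the sufficiently large models and the rings $\cO$.

Let $\cZ$ be the set of row vectors in $\Zp^2\setminus p\Zp^2$, and put $z_0=(0,1)$. Functions on $\cZ$ are extended by zero to $\Zp^2$. Let $\cC(B)$ be the module of functions $\xi:\cZ\to B$ such that $\xi(uz)=\kappa(u)\xi(z)$ for $u\in\Zp^\times$ and
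\begin{equation}\label{eq:holder}
\xi(z)\equiv\xi(z')\bmod t^{c(j-j_0)}B\qquad\text{if }j\ge j_0\text{ and }z\equiv z'\bmod p^j.
\end{equation}
It is $t$-adically complete. The group $\Gamma=\Gamma_1(N)$ acts on it by $(\gamma\xi)(z)=\xi(z\gamma)$. Let $\Delta$ be the group of divisors of degree zero on $\mathbb P^1(\QQ)$, which is finitely generated over $\ZZ[\Gamma]$ by Manin's lemma.

\begin{definition}
We put $\Symb(B)=\Hom_\Gamma(\Delta,\cC(B))$ and write its elements as functions $\Phi(D,z)$. For a prime $\ell\nmid N$, define
\[
(T_\ell\Phi)(D,z)=\sum_\delta\Phi(\delta D,\ell z\delta^{-1}),
\]
where $\delta$ runs, modulo left multiplication by $\Gamma$, over the integral matrices of determinant $\ell$ congruent to $\left(\begin{smallmatrix}1&*\\0&\ell\end{smallmatrix}\right)$ modulo $N$. We write $U=T_p$.
\end{definition}

The group $\Gamma$ acts transitively on $\cZ$ modulo $p^m$, and the stabilizer of $z_0$ is $\Gamma_1(Np^m)$. Hence, for any abelian group $A$ and $m\ge1$, the map $\Phi\mapsto\Phi(-,z_0)$ identifies the $A$-valued $\Gamma$-equivariant symbols that depend only on $z\bmod p^m$ with $\Hom_{\Gamma_1(Np^m)}(\Delta,A)$. It carries $T_\ell$ and $U$ to the usual operators $T_\ell$ and $U_p$. Indeed, the usual representatives $\delta$ at level $Np^m$ satisfy $\ell z_0\delta^{-1}\equiv z_0\bmod p^m$, and for $\ell=p$ the one remaining coset has $pz_0\delta^{-1}\notin\cZ$. Taking $A=B/\fm_B^i$ shows that the $T_\ell$ commute on $\Symb(B)$.

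We let $\Symb(\cL)$ be the union of the $\Symb(B)[1/p]$ over all sufficiently large models. For $t\in\Qpbar$ with $0<v(t)<1/c$, we let $\Symb(t)$ be the union of the $\Symb(\cO)[1/p]$ over all $E\ni t$.

\subsection{The operator $U$}

\begin{lemma}\label{lem:contract}
Let $\delta$ be an integral matrix of determinant $p$. Suppose that $z,z\delta\in\cZ$ and $z'\equiv z\bmod p^j$ with $j\ge1$. Then $z'\delta\equiv uz\delta\bmod p^{j+1}$ for some $u\in1+p^j\Zp$.
\end{lemma}
\begin{proof}
Write $z'=z+p^jy$. Since $\delta$ has rank one modulo $p$, we have $y\delta\equiv az\delta\bmod p$ for some $a\in\Zp$. Take $u=1+p^ja$.
\end{proof}

\begin{prop}\label{prop:param}
There are an integer $e\ge1$, a matrix $A(S)\in M_e(R_c[[S]])$, a set $\cR(S)\subset R_c[[S]]^e$ of row vectors containing the rows of $X^cI_e-SA(S)$, and row vectors $\Theta_{D,z}(S)\in R_c[[S]]^e$ with the following property. Let $B$ be a coefficient ring, and let $\alpha\in B[1/p]^\times$ be such that $s=t^c/\alpha\in tB$. Then
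\[
y\mapsto\big((D,z)\mapsto\Theta_{D,z}(s)y\big)
\]
is an isomorphism from the kernel of $\cR(s)$ in $B[1/p]^e$ onto the $\alpha$-eigenspace of $U$ in $\Symb(B)[1/p]$.
\end{prop}
\begin{proof}
Let $\cC^+(B)\subset\cC(B)$ be defined by requiring \eqref{eq:holder} modulo $t^{c(j+1-j_0)}$. By Lemma~\ref{lem:contract} and \eqref{eq:kappa}, if $\xi\in\cC(B)$ and $\delta$ is integral of determinant $p$, then $z\mapsto\xi(z\delta)$ belongs to $\cC^+(B)$.

Choose generators $D_1,\dots,D_g$ of $\Delta$ over $\ZZ[\Gamma]$. Evaluation at the $D_i$ identifies $\Symb(B)$ with the submodule of $\cC(B)^g$ cut out by the relations among the $D_i$. Each of these conditions says that a $\ZZ$-linear combination of values vanishes. Expressing the divisors $\delta D_i$ in terms of the generators, we extend $U$ to a map
\[
\widetilde U:\cC(B)^g\longrightarrow\cC^+(B)^g
\]
by a formula that is independent of $B$.

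For $z\in\cZ$, let $u(z)$ be the first coordinate of $z$ if this is a unit, and the second otherwise. Choose representatives $z_1,\dots,z_m\in\cZ$ of $\mathbb P^1(\ZZ/p^{j_0})$ with $u(z_i)=1$. Let $\xi_i(z)=\kappa(u(z))$ if $z$ lies in the class of $z_i$, and $\xi_i(z)=0$ otherwise. By \eqref{eq:kappa}, we have $\xi_i\in\cC^+(B)$. If $\xi\in\cC^+(B)$, then $\xi-\sum_i\xi(z_i)\xi_i$ belongs to $\cC^+(B)$ and has values in $t^cB$, so it belongs to $t^c\cC(B)$.

Put $e=gm$. Let $\iota:B^e\to\cC(B)^g$ be the injection given by the $\xi_i$, and let $\ev:\cC(B)^g\to B^e$ be evaluation at the $z_i$. We have shown that
\[
\widetilde U=\iota\beta+t^cV,\qquad\beta=\ev\circ\widetilde U,
\]
for an endomorphism $V$ of $\cC(B)^g$. Since $t$ is not a zero divisor, the maps $\iota$, $\beta$ and $V$ are compatible with $R_c\to B$. Over $R_c$, define
\[
\Theta(S)=\sum_{i\ge0}S^iV^i\iota,\qquad A(S)=\beta\,\Theta(S).
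\]
The equation $\widetilde U\xi=\alpha\xi$ reads $(1-sV)\xi=\alpha^{-1}\iota\beta\xi$, and $1-sV$ is invertible. Its solutions are therefore the $\xi=\Theta(s)y$ with $\alpha y=A(s)y$, and $y$ is determined by $\xi$. The last equation is equivalent to $(t^cI_e-sA(s))y=0$. We complete $\cR(S)$ by applying the relations among the $D_i$ to $\Theta(S)$. Writing each $D$ in terms of the $D_i$ gives $\Theta_{D,z}$.
\end{proof}

\begin{lemma}\label{lem:weier}
There are $r\ge c$ and a monic polynomial $Q\in R_r[S]$ with $Q(0)\ne0$ and the following property. If $B$ is a coefficient ring over $R_r$ and $\alpha\in B[1/p]^\times$ is an eigenvalue of $U$ on $\Symb(B)[1/p]$ with $t^h/\alpha\in B$, then $Q(t^{h+1}/\alpha)=0$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:param}, the element $t^{h+1}/\alpha\in tB$ is a zero of
\[
G(S)=\det\left(X^{c-1}I_e-SA(XS)\right)=\sum_{j\ge0}G_jS^j.
\]
Here $G_0=X^{(c-1)e}$ and $G_j\in X^{j-e}R_c$, so $G_j\in G_0R_c$ for $j\ge ce$. Choose $j_1\le ce$ with $w(G_{j_1})$ minimal. For large $r$, the series $G/G_{j_1}$ lies in $R_r[[S]]$ and has a unit coefficient. By the Weierstrass preparation theorem, it is the product of a monic polynomial $Q$ and a unit. As $G_{j_1}$ divides $G_0$, its image in $B$ is non-zero, and the lemma follows.
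\end{proof}

\subsection{Classical weights}
Let $k\ge0$. We say that $t$, or a point above it, has \textbf{weight $k+2$ and level $M_n$} if $1+t=(1+\bp)^k\zeta$ with $\zeta$ of order $p^n$. For $n\gg0$ we then have $v(t)=1/\phi(p^n)$, and $\kappa$ specializes to $u\mapsto u^k\chi(u)$ for a character $\chi$ of conductor $\bp p^n$.

Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in $z$, with coefficients in $\Qpbar$. Let $\Symb^{\rm cl}(t)\subset\Symb(t)$ consist of the symbols whose values are given by an element of $\mathcal P_k$ on each residue class modulo $\bp p^n$. Such functions are Lipschitz and $t^c$ divides $p$, so they satisfy \eqref{eq:holder} after scaling. As above, restriction to the class of $z_0$ is a Hecke-equivariant isomorphism from $\Symb^{\rm cl}(t)$ onto the subspace of $\Hom_{\Gamma_1(M_n)}(\Delta,\mathcal P_k)$ where the diamond operators at $p$ act through $\chi$.

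\begin{lemma}\label{lem:classical}
If $\Phi\in\Symb(t)$ and $U\Phi=\alpha\Phi$ with $v(\alpha)\le hv(t)$, then $\Phi\in\Symb^{\rm cl}(t)$.
\end{lemma}
\begin{proof}
We may assume that $\Phi\in\Symb(\cO)$. Write $\bp p^n=p^m$, fix $D$ and $z$, and let $z'$ vary in $z+p^m\Zp^2$. For $i\ge j_0$, the quantity $\alpha^i\Phi(D,z')=(U^i\Phi)(D,z')$ is a finite sum of terms $\Phi(D',z'\delta)$, where $\delta$ is a product of $i$ integral matrices of determinant $p$ and $z\delta\in\cZ$. Repeated use of Lemma~\ref{lem:contract} gives $z'\delta\equiv uz\delta\bmod p^{m+i}$ with $u\in1+p^m\Zp$. We may take for $u$ the ratio of corresponding coordinates of $z'\delta$ and $z\delta$, in a position where the latter is a unit. Then $u$ is a linear form in $z'$, and
\[
\Phi(D',z'\delta)\equiv u^k\Phi(D',z\delta)\bmod t^{c(m+i-j_0)}.
\]
Since $t^{ci}/\alpha^i\to0$, the function $\Phi(D,-)$ is a uniform limit on $z+p^m\Zp^2$ of homogeneous polynomials of degree $k$ over $E$. These form a finite-dimensional space, which is closed.
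\end{proof}

We recall the consequences of the Eichler--Shimura isomorphism that we need; see for example \cite[Proposition~2.5]{BD15}. A system of eigenvalues $(a_\ell)_{\ell\nmid N}$ in $\Symb^{\rm cl}(t)$ is of one of two kinds.
\begin{itemize}
\item It belongs to a newform of weight $k+2$ whose character has $p$-part $\chi$. As $\chi$ is primitive, the level is $N'\bp p^n$ with $N'\mid N$. The dimension of the eigenspace is twice the number of divisors of $N/N'$. Every such newform occurs.
\item It is Eisenstein. Then $a_\ell=\psi_1(\ell)+\psi_2(\ell)\ell^{k+1}$ for $\ell\nmid Np$, where $\psi_1\psi_2$ has $p$-part $\chi$ and the product of the two conductors divides $M_n$. One of the $\psi_i$ is therefore unramified at $p$, and for $p\ne\ell\equiv1\bmod N$ the number $a_\ell$ is the value at $t$ of one of the series
\begin{equation}\label{eq:eis}
1+\ell\kappa(\ell),\qquad\ell^{-k}\kappa(\ell)+\ell^{k+1}.
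\end{equation}
\end{itemize}

\subsection{Branches}
A system $\ba=(a_\ell)_{\ell\nmid N}$ of elements of $\cL$ is \textbf{admissible} if its eigenspace $W_\ba\subset\Symb(\cL)$ is non-zero and $w(a_p)\le(0,h)$. A system occurring in $\Symb(t)$ is admissible if $v(a_p)\le hv(t)$.

\begin{prop}\label{prop:systems}
Let $\cL/\cK$ be a sufficiently large finite Galois extension. The set $\fE$ of admissible systems in $\cL$ is finite, and all their terms lie in $B[1/p]$ for one model $B$. Near the boundary, $\ba\mapsto\ba(x)$ is a bijection from $\fE$ onto the set of admissible systems of $\Symb(t)$, and a basis of $W_\ba$ specializes to a basis of the eigenspace of $\ba(x)$.
\end{prop}
\begin{proof}
Take $\cL$ to contain the roots $S_i$ of the polynomial $Q$ of Lemma~\ref{lem:weier}. Let $\Sigma$ be the set of those $\alpha=X^{h+1}/S_i$ with $w(\alpha)\le(0,h)$. By Lemma~\ref{lem:weier}, every $\ba\in\fE$ has $a_p\in\Sigma$. By the same lemma and Lemma~\ref{lem:spec}(i), near the boundary a system of $\Symb(t)$ is admissible exactly when its $U$-eigenvalue is $\alpha(x)$ for some $\alpha\in\Sigma$, and this $\alpha$ is unique.

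Fix $\alpha\in\Sigma$, and let $W\subset\Symb(\cL)$ be the $\alpha$-eigenspace of $U$. By Proposition~\ref{prop:param}, it is finite-dimensional and its formation commutes with extension of $\cL$. Enlarge $\cL$ so that $W$ has a basis $\Phi_1,\dots,\Phi_d\in\Symb(B)$ in which the commuting operators $T_\ell$ are triangular. By Proposition~\ref{prop:param} and Lemma~\ref{lem:spec}(ii), this basis specializes to a basis of the $\alpha(x)$-eigenspace in $\Symb(t)$ near the boundary.

Choose $d$ pairs $(D,z)$ at which the values of the $\Phi_i$ form an invertible matrix, and enlarge $B$ so that the inverse has entries in $B[1/p]$. Since $T_\ell\Phi_i\in\Symb(B)$, the matrices of all the $T_\ell$ then have entries in $B[1/p]$, and they can be specialized simultaneously. Both before and after specialization, the systems that occur are those on the diagonal. Distinct systems remain distinct near the boundary by Lemma~\ref{lem:spec}(i). The last assertion is Lemma~\ref{lem:spec}(ii) for the rows of all the matrices $T_\ell-a_\ell$.
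\end{proof}

\begin{definition}
An element $\ba\in\fE$ is a \textbf{branch} if, for infinitely many $n$, there is a point $x$ of weight two and level $M_n$ such that $\ba(x)$ is the system of a newform of level $M_n$. Let $\fB$ be the set of branches.
\end{definition}

\begin{corollary}\label{cor:branches}
Let $\ba\in\fB$ and $k\ge0$. Then $\dim W_\ba=2$. For $n\gg0$ and every point $x$ of weight $k+2$ and level $M_n$, the system $\ba(x)$ is that of a newform $f_{\ba,x}$ of level $M_n$. If $n\gg0$ and $x$ lies above $\zeta-1$, where $\zeta$ has order $p^n$, then $\ba\mapsto f_{\ba,x}$ is a bijection from $\fB$ onto $\{f\in\cF_n:\chi_f(1+\bp)=\zeta\}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:systems} and Lemma~\ref{lem:classical}, for $n\gg0$ the eigenspace of $\ba(x)$ is classical and has dimension $\dim W_\ba$. The points in the definition of a branch show that this dimension is $2$.

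Choose a prime $\ell\ge7$ with $p\ne\ell\equiv1\bmod N$. At those same points, $|a_\ell(x)|\le2\sqrt\ell$, whereas both series in \eqref{eq:eis} take algebraic values of complex absolute value at least $\ell-1>2\sqrt\ell$. So $a_\ell$ differs from both series, and by Lemma~\ref{lem:spec}(i) the system $\ba(x)$ is not Eisenstein in weight $k+2$ for $n\gg0$. As its eigenspace has dimension $2$, it belongs to a newform of level $M_n$. The last assertion now follows from Proposition~\ref{prop:systems}, the finiteness of $\fE\setminus\fB$, and strong multiplicity one.
\end{proof}

\section{Local points}\label{sec:local}

In this section we fix $\ba\in\fB$ and consider only points $x$ of weight two. We write $f=f_{\ba,x}$. Let $T_f$ be the $\fp$-adic Tate module of $A_f$, and put $V_f=T_f[1/p]$.

Let $\cL_\ba\subset\cL$ be the field generated over $\cK$ by the $a_\ell$. The group $\Gal(\cL/\cL_\ba)$ acts semilinearly on $W_\ba$, so $W_\ba$ has a basis of symbols with values in $\cL_\ba$. All models in this section are taken inside $\cL_\ba$.

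\subsection{Interpolation of the Tate modules}
Put $J_n=J_1(M_n)$ and
\[
\bH=\varprojlim_n\Ta_p(J_n)=\varprojlim_nH_1(X_1(M_n)(\CC),\Zp),
\]
where the transition maps are induced by the identity of the upper half-plane. This is a compact $G_\QQ$-module, unramified outside $Np$.

\begin{lemma}\label{lem:surj}
The projections $\bH\to\Ta_p(J_n)$ are surjective.
\end{lemma}
\begin{proof}
The group $H_1(X_1(M_n)(\CC),\ZZ)$ is a quotient of $\Gamma_1(M_n)$ in which the parabolic elements $\gamma_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\gamma_2=\left(\begin{smallmatrix}1&0\\M_n&1\end{smallmatrix}\right)$ vanish. By compactness, it suffices to show that they generate $\Gamma_1(M_n)$ together with $\Gamma_1(M_{n+1})$. Consider the bottom row of an element of $\Gamma_1(M_n)$ modulo $\bp p^{n+1}$. Right multiplication by a power of $\gamma_2$ makes its first entry $\bp p^n$. A power of $\gamma_1$ then makes its second entry $1$, and a power of $\gamma_2$ makes its first entry $0$. The resulting matrix lies in $\Gamma_1(M_{n+1})$.
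\end{proof}

Let $\Phi\in\Symb(B)$. For each $i$, the map $\Phi(-,z_0)$ is invariant under $\Gamma_1(M_n)$ modulo $\fm_B^i$ once $n$ is large. It thus defines a homomorphism $H_1(X_1(M_n)(\CC),\ZZ)\to B/\fm_B^i$, sending the class of $\gamma$ to $\Phi(\{\gamma\infty\}-\{\infty\},z_0)$. In the limit we obtain a continuous $\Zp$-linear map $I_\Phi:\bH\to B$. Its formation is linear in $\Phi$ and commutes with specialization.

\begin{prop}\label{prop:lattice}
There are a basis $\Phi_1,\Phi_2$ of $W_\ba$, a model $B$ and a continuous representation $\rho:G_\QQ\to\GL_2(B)$, unramified outside $Np$, such that:
\begin{enumerate}[label=(\roman*)]
\item $I=(I_{\Phi_1},I_{\Phi_2})$ is a continuous $G_\QQ$-equivariant map $\bH\to B^2$;
\item for $x$ of level $M_n$ with $n\gg0$, there is a $G_\QQ$-isomorphism $(\cO^2,\rho(x))\simeq T_f\otimes_{\cO_f}\cO$ under which the specialization of $I$ is the natural map $\bH\to\Ta_p(J_n)\to T_f$.
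\end{enumerate}
\end{prop}
\begin{proof}
Start with any basis in $\Symb(B)$. For $n\gg0$, it specializes to a basis of the $f$-eigenspace of $\Hom_{\Gamma_1(M_n)}(\Delta,E)$. This eigenspace maps isomorphically onto that of $\Hom(\Ta_p(J_n),E)$, which is $\Hom_{E_f}(V_f,E)$. So the specialization of $I$ identifies $E^2$ with $V_f\otimes E$. By Lemma~\ref{lem:surj} and the definition of $A_f$, it identifies the $\cO$-span of the image of $\bH$ with $T_f\otimes\cO$.

In particular, the determinants $\det(I(y_1),I(y_2))$ with $y_1,y_2\in\bH$ are not all zero. They generate a finitely generated ideal of $B$, so we may choose $y_1,y_2$ whose determinant has minimal valuation $w$. Change the basis of $W_\ba$ so that $I(y_1),I(y_2)$ is the standard basis. By Cramer's rule, $I(\bH)$ now lies in $\cV_{\cL_\ba}^2$. Its $B$-span is finitely generated, so after enlarging $B$ we have a continuous map $I:\bH\to B^2$. The $\cO$-span of its specialization is $\cO^2$.

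For $\sigma\in G_\QQ$, let $\rho(\sigma)$ be the matrix with columns $I(\sigma y_1)$ and $I(\sigma y_2)$. It depends continuously on $\sigma$, and for $n\gg0$ it specializes to the matrix of $\sigma$ on $T_f\otimes\cO$. For every $y\in\bH$, the vector $I(\sigma y)-\rho(\sigma)I(y)$ therefore vanishes at all these points, and is zero by Lemma~\ref{lem:spec}(i). It follows that $\rho$ is a representation, that it is unramified wherever $\bH$ is, and that (i) and (ii) hold.
\end{proof}

\subsection{Points given by the Tate curve}
Let $K$ be a finite extension of $\Qp$, and let $q\ne0$ lie in the maximal ideal of its valuation ring. The Tate curve $\mathbb G_m/q^\ZZ$ with its natural embedding of $\mu_{M_n}$ defines a point $P_n(q)\in X_1(M_n)(K)$. Put
\[
d_n(q)=[P_n(q)]-[\infty]\in J_n(K).
\]
The map $J_{n+1}\to J_n$ sends $d_{n+1}(q)$ to $d_n(q)$. The compatible systems of $p$-power division points of $d_n(q)$ form a compact torsor under $\Ta_p(J_n)$. Their inverse limit over $n$ is a torsor under $\bH$ with a continuous action of $G_K$. Choosing an element of it and applying $I$, we obtain a continuous cocycle
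\[
\bc_q:G_K\longrightarrow B^2.
\]
By Proposition~\ref{prop:lattice}(ii), its specialization represents the Kummer class of the image of $d_n(q)$ in $A_f(K)$.

For any completion $K$ of a number field, let $H^1_\bff(K,V_f\otimes E)$ be the $E$-span of the Kummer classes of $A_f(K)$. It vanishes unless $K$ is $p$-adic. Let $Z^1_\bff(K,V_f\otimes E)$ be the space of continuous cocycles whose class lies in it. The following proposition replaces the ordinary filtration.

\begin{prop}\label{prop:local}
Let $K$ be a completion of a number field. There are finitely many continuous cocycles $G_K\to B^2$ whose specializations span $Z^1_\bff(K,V_f\otimes E)$ at all points $x$ of level $M_n$ with $n\gg0$.
\end{prop}
\begin{proof}
If $K$ is not $p$-adic, take the coboundaries of the two standard basis vectors. Suppose then that $K/\Qp$ has degree $m$. The space $\Lie(A_f)$ has dimension one over $K_f$, and the logarithm gives
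\begin{equation}\label{eq:log}
H^1_\bff(K,V_f\otimes E)\simeq\left(\Lie(A_f)\otimes_{K_f}E\right)\otimes_{\Qp}K.
\end{equation}
Moreover, $H^0(K,V_f)=0$ since $A_f(K)$ has finite torsion. Hence $Z^1_\bff(K,V_f\otimes E)$ has dimension $m+2$.

Fix one point $x_0$ at which Proposition~\ref{prop:lattice}(ii) holds, with form $f_0$ and level $M_{n_0}$. The Tate parameter is a local coordinate on $X_1(M_{n_0})$ at $\infty$, defined over $\QQ$. Let $\partial\in\Lie(A_{f_0})$ be the image of the tangent vector $d/dq$. It is non-zero, because its pairing with $\omega_{f_0}$ is $a_1(f_0)=1$. As $q\to0$ in $K$, the image of $d_{n_0}(q)$ in $A_{f_0}(K)$ has logarithm $\partial\otimes q+O(q^2)$. Let $b_1,\dots,b_m$ be a basis of $K$ over $\Qp$, and put $q_i=p^jb_i$. For large $j$, the logarithms of the points $d_{n_0}(q_i)$ form a basis of the right-hand side of \eqref{eq:log}. Fix such a $j$.

Consider the $m$ cocycles $\bc_{q_i}$ and the two coboundaries above. Their specializations at $x_0$ are linearly independent. So some $(m+2)\times(m+2)$ minor of the matrix of their values on $G_K$ is a non-zero element of $B$. By Lemma~\ref{lem:spec}(i), their specializations are linearly independent near the boundary. They lie in $Z^1_\bff(K,V_f\otimes E)$ and therefore span it.
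\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

\subsection{A matrix for the Selmer group}

\begin{prop}\label{prop:selmer}
Let $\ba\in\fB$, and let $F$ be a number field. There are an integer $r\ge0$ and non-zero $d_1,\dots,d_s\in\cV_{\cL_\ba}$ such that, for $n\gg0$ and every point $x$ of weight two and level $M_n$,
\[
\Sel(f_{\ba,x}/F)\otimes\cO\simeq(E/\cO)^r\oplus\bigoplus_{i=1}^s\cO/(d_i(x)).
\]
\end{prop}
\begin{proof}
Keep the notation of Section~\ref{sec:local}. Let $\Sigma$ be the set of places of $F$ above $Np\infty$, and let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. Let $A_x=(E/\cO)^2$, with the action $\rho(x)$. By Proposition~\ref{prop:lattice}, we have $A_x\simeq A_f[\fp^\infty]\otimes_{\cO_f}\cO$. Let $Z_x$ be the module of continuous cocycles $G_\Sigma\to A_x$ whose restriction to each $\mathfrak v\in\Sigma$ is the image of an element of $Z^1_\bff(F_{\mathfrak v},V_f\otimes E)$. Then $\Sel(f/F)\otimes\cO$ is the quotient of $Z_x$ by the coboundaries. We show that $Z_x$ is the kernel of the specialization of a single matrix.

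Let $H$ be the kernel of $G_\Sigma\to\GL_2(B/\fm_B)$, and let $\cG$ be the quotient of $G_\Sigma$ obtained by replacing $H$ with its maximal pro-$p$ quotient. Since $H^1(H,\ZZ/p)$ is finite, $\cG$ is topologically finitely generated. The representation $\rho$ factors through $\cG$. So does every continuous cocycle with values in $A_x$, because the corresponding homomorphism to $A_x\rtimes\GL_2(\cO)$ maps $H$ onto a pro-$p$ group.

Write $\cG$ as a quotient of the free profinite group $\mathfrak F$ on $k$ generators, with kernel $\mathfrak N$. For $y\in(B^2)^k$, there is a unique continuous cocycle $\mathfrak F\to B^2$ with values $y$ on the generators. It has the form $g\mapsto C_gy$, where $C_g$ is a $2\times2k$ matrix over $B$. Likewise, the cocycles $\mathfrak F\to A_x$ are the maps $g\mapsto C_g(x)y$ with $y\in(E/\cO)^{2k}$. Such a cocycle descends to $\cG$ if and only if
\begin{equation}\label{eq:global}
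C_g(x)y=0\qquad\text{for all }g\in\mathfrak N.
\end{equation}
As $B$ is noetherian, it suffices to impose this for finitely many $g$, independent of $x$.

Let $\mathfrak v\in\Sigma$. The group $G_{F_{\mathfrak v}}$ has finitely many topological generators $\sigma_1,\dots,\sigma_l$; see \cite[Theorem~7.4.1]{NSW}. A cocycle is determined by its values on them. Lift their images in $\cG$ to $g_1,\dots,g_l\in\mathfrak F$, and stack the $C_{g_i}$ to form a matrix $C_{\mathfrak v}$. Let $L_{\mathfrak v}$ be the matrix over $B$ whose columns list the values at $\sigma_1,\dots,\sigma_l$ of the cocycles of Proposition~\ref{prop:local}. By that proposition and Lemma~\ref{lem:smith}(ii), for $n\gg0$ the local condition at $\mathfrak v$ is
\begin{equation}\label{eq:local}
L_{\mathfrak v}^\perp(x)\,C_{\mathfrak v}(x)\,y=0.
\end{equation}

Conditions \eqref{eq:global} and \eqref{eq:local} exhibit $Z_x$ as the kernel of $C(x)$ on $(E/\cO)^{2k}$, for one matrix $C$ over $\cV_{\cL_\ba}$. By Lemma~\ref{lem:smith}(i),
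\[
Z_x\simeq(E/\cO)^{2k-s}\oplus\bigoplus_{i=1}^s\cO/(d_i(x)).
\]
Finally, $H^0(F,A_x)$ is finite, so the coboundaries form a divisible submodule of corank $2$. It lies in the first summand, and the proposition follows with $r=2k-s-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
For each $\zeta$ of large $p$-power order, choose a point $x_\zeta$ above $\zeta-1$, and put $f_{\ba,\zeta}=f_{\ba,x_\zeta}$. Corollary~\ref{cor:branches} gives the required bijection, which does not depend on $F$. Part (i) follows from Proposition~\ref{prop:selmer} and Lemma~\ref{lem:spec}(i), with $(\mu_i,\lambda_i)=w(d_i)$. Indeed, extension of scalars from $\cO_f$ to $\cO$ changes neither the corank nor the valuations of the elementary divisors.

For (ii), put $(\mu_\ba,\lambda_\ba)=w(d_1\cdots d_s)$ and $(\mu,\lambda)=\sum_{\ba\in\fB}(\mu_\ba,\lambda_\ba)$. Note that $\mu\ge0$. The conjugacy class of $f$ over $\Qp$ has $[E_f:\Qp]$ elements, and $|\cO_f/(\delta)|=p^{[E_f:\Qp]v(\delta)}$. Hence, for $n\gg0$,
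\[
e_n-e_{n-1}=\sum_\zeta\sum_{\ba\in\fB}\left(\mu_\ba+\frac{\lambda_\ba}{\phi(p^n)}\right)=\mu\,\phi(p^n)+\lambda,
\]
where $\zeta$ runs over the primitive $p^n$-th roots of unity. This gives the formula, and it remains to show that $\mu$ and $\lambda$ are integers.

The group $\Gal(\cL/\cK)$ permutes $\fE$. For $\sigma$ in this group and $x$ near the boundary, $g\mapsto(\sigma g)(x)$ is evaluation at a point $x^\sigma$ above the same $t$. So $\fB$ is stable and $f_{\sigma\ba,x}=f_{\ba,x^\sigma}$. Proposition~\ref{prop:selmer} applies to all points of weight two and large level, so $(\mu_\ba,\lambda_\ba)$ is constant on each orbit. The orbit of $\ba$ has $[\cL_\ba:\cK]$ elements, and $(\mu_\ba,\lambda_\ba)\in[\cL_\ba:\cK]^{-1}\ZZ^2$. Each orbit therefore contributes an element of $\ZZ^2$.\qed

\subsection{Proof of Theorem \ref{thmB}}
For (i), we use the familiar device of specializing to a weight in which $s=1$ lies outside the critical strip. Let $m$ be the conductor of $\psi$. The assertion does not involve the labelling of $\cF_n$, so we may assume that $\cL$ contains the values of all characters modulo $m$. Let $\psi'$ be an $\cL$-valued primitive character modulo $m$, and put
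\[
D_{\psi'}=\sum_{a\in(\ZZ/m)^\times}\psi'(a)^{-1}\left(\{\infty\}-\{a/m\}\right).
\]
A cusp form $g$ of weight $k+2$ has the complex period symbol
\[
\Psi_g(D)(z_1,z_2)=2\pi i\int_Dg(\tau)(z_1\tau+z_2)^kd\tau.
\]
For a complex primitive character $\psi'$, the number $\Psi_g(D_{\psi'})(z_0)$ is a non-zero multiple of the value at $s=1$ of $L(g,\psi',s)=\sum_j\psi'(j)a_j(g)j^{-s}$. The Hecke eigenspaces are defined over $\overline\QQ$, so the vanishing of $\Psi\mapsto\Psi(D_{\psi'})(z_0)$ on one of them can be tested over $\CC$.

Let $\ba\in\fB$, and suppose that $\Phi(D_{\psi'},z_0)=0$ for all $\Phi\in W_\ba$. Take a point $x$ of weight $6$ and large level, and put $g=f_{\ba,x}$. By Proposition~\ref{prop:systems}, $L(g,\psi'',1)=0$, where $\psi''$ is the specialization of $\psi'$. Let $g'$ be the newform attached to this twist. Then $L(g,\psi'',1)$ is the product of $L(g',1)$ and finitely many factors $1-\beta/\ell$ with $|\beta|\in\{0,\ell^2,\ell^{5/2}\}$. These factors are non-zero. So is $L(g',1)$, by the functional equation and the absolute convergence of the Euler product at $s=5$. This is a contradiction.

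By Lemma~\ref{lem:spec}(i), at every point of weight two and large level, the functional $\Psi\mapsto\Psi(D_{\psi''})$ is therefore non-zero on the eigenspace of $f=f_{\ba,x}$, where $\psi''$ again denotes the specialization of $\psi'$. Over $\CC$, this eigenspace is spanned by $\Psi_f$ and its transform under the involution $y\mapsto-y$ of $\mathbb P^1(\QQ)$. These two symbols have the same value on $D_{\psi''}$ up to sign. Hence $L(f,\psi'',1)\ne0$. There are finitely many $\ba$ and $\psi'$, and at each point $\psi$ is the specialization of some $\psi'$. This proves the first assertion of (i).

Kato \cite[Theorem~14.2 and Corollary~14.3]{Kat04} proved that if $F/\QQ$ is abelian and $L(f,\psi,1)\ne0$ for all characters $\psi$ of $\Gal(F/\QQ)$, then $\Sel(f/F)$ is finite. This gives the second assertion.

For (ii), let $\Phi_1,\Phi_2$ be as in Proposition~\ref{prop:lattice}, and put $g_i=\Phi_i(\{\infty\}-\{0\},z_0)\in\cL$. We have just seen that $(g_1,g_2)\ne0$. The vector $(g_1(x),g_2(x))$ is the image in $V_f\otimes E$ of the path from $0$ to $\infty$. By the Manin--Drinfeld theorem, this image is a $K_f$-multiple of the class $\gamma\in H_1(A_f,\ZZ)^+$ used to define $\Omega_f$. Integration of $\omega_f$ shows that the multiple is $-L(f,1)/\Omega_f$. Since $H_1(A_f,\ZZ)^+$ is saturated in $H_1(A_f,\ZZ)$, the class $\gamma$ is a primitive vector of $T_f\otimes\cO=\cO^2$. Therefore
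\[
v\left(L(f,1)/\Omega_f\right)=\min\left(v(g_1(x)),v(g_2(x))\right).
\]
By Lemma~\ref{lem:spec}(i), assertion (ii) holds with $(\mu^{\rm an},\lambda^{\rm an})=\min(w(g_1),w(g_2))$.\qed

\end{document}
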